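\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\triv}{\{\mathrm{id}\}}
\newcommand{\bs}{\backslash}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\esssup}{ess\,sup}

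\begin{document}

\title[Nested Extensions of Markov Shifts]{Nested Extensions of Markov Shifts, Relative Amenability, and the Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37D35, 43A07, 37C30; Secondary 20F69, 60B15.}
\keywords{Countable Markov shift; group extension; amenable action; invariant random subgroup; Perron-Frobenius operator; Gurevi\v c pressure.}

\begin{abstract}
We compare the Perron-Frobenius operators of the two extensions of a countable Markov shift given by subgroups $L\le H$ of a countable group $G$. Here $H$ is normal, uniformly recurrent or invariant random, and contains the normal closure of $L$. Under the big images and preimages property, and with no symmetry assumption, the two spectral radii agree precisely when $L\bs G$ carries an $H$-invariant mean. This contains a theorem of Jaerisch, in which $H=G$ and $L$ is trivial, and theorems of Kesten, Ab\'ert--Glasner--Vir\'ag and Fr\k aczyk on symmetric random walks. For arbitrary irreducible shifts we show that the only other cause of equality is growth at infinity. We also prove a corresponding criterion for the Gurevi\v c pressure, which needs no moment condition.
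\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Kesten (\cite{Kes59a,Kes59b}) proved two theorems on irreducible symmetric random walks on a countable group $G$. The first says that the spectral radius equals one exactly when $G$ is amenable. The second says that the spectral radius is unchanged on passing to a quotient $G/H$ exactly when the normal subgroup $H$ is amenable; it reduces to the first for $H=G$. Day (\cite{Day64}) removed the symmetry from the first theorem. Stadlbauer (\cite{Sta13}) and Jaerisch (\cite{Jae15}) carried it over to group extensions of countable Markov shifts, and their results have since been extended in several directions (\cite{CDS18,Dou19,Dou21,JRS24}). In all of these, an extension is compared with the base shift. The second theorem has been extended to invariant random subgroups (\cite{AGV14}) and to uniformly recurrent subgroups (\cite{Fra20}), in both cases for symmetric random walks.

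The purpose of this paper is to prove the second theorem, together with these two extensions, for the Perron-Frobenius operator of an arbitrary H\"older continuous potential. We also determine what happens when the big images and preimages (b.i.p.) property is dropped.

We fix an irreducible Markov shift $(\Sigma,\sigma)$ over a countable alphabet $I$, a potential $\varphi:\Sigma\to\R$ with Gurevi\v c pressure $\cP(\varphi,\sigma)$, and a homomorphism $\Psi$ from the free semigroup $I^*$ to a countable group $G$ (see Section 2 for the terminology). For a subgroup $H\le G$, the \emph{extension by $H\bs G$} is the Markov shift on $\Sigma\times H\bs G$ given by $(x,y)\mapsto(\sigma x,y\Psi(x_1))$. Its Perron-Frobenius operator is
\[
\cL_Hf(x,y):=\sum_{i\in I:\,ix\in\Sigma}\e^{\varphi(ix)}f\big(ix,y\Psi(i)^{-1}\big).
\]
Following \cite{Sta13}, we let $\cL_H$ act on the Banach space of functions with finite norm
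\[
|f|_\infty:=\Big(\sum_{y\in H\bs G}\sup_{x\in\Sigma}|f(x,y)|^2\Big)^{1/2},
\]
and we write $\rho(\cL_H)$ for its spectral radius. We say that a subgroup of $G$ \emph{acts amenably} on $L\bs G$ if it preserves a mean on $\ell^\infty(L\bs G)$.

We consider two kinds of subgroups. We call $H\le G$ \emph{repetitive} if, for each finite $E\subset H$, there are $g_1,\dots,g_m\in G$ such that every conjugate of $H$ contains one of the sets $g_iEg_i^{-1}$. Normal subgroups are repetitive. By compactness, so are all members of a uniformly recurrent subgroup, that is, of a minimal closed conjugation invariant set of subgroups (\cite{GW15}). An \emph{invariant random subgroup} is a random subgroup whose law is conjugation invariant. Hypotheses and conclusions about an invariant random subgroup are always meant almost surely.

Our first theorem is the following.

\begin{thm}\label{thm:main}
Suppose that $\Sigma$ has the b.i.p. property and that the extension by $G$ is irreducible. Let $\varphi$ be H\"older continuous, or merely have the Bowen property, and let $\cP(\varphi,\sigma)<\infty$. Let $L\le G$, and let $H$ be a repetitive or an invariant random subgroup containing the normal closure of $L$. Then $\rho(\cL_L)\le\rho(\cL_H)$, and
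\[
\rho(\cL_L)=\rho(\cL_H)\quad\Longleftrightarrow\quad H\text{ acts amenably on }L\bs G.
\]
In particular, $\rho(\cL_{\triv})=\rho(\cL_H)$ if and only if $H$ is amenable.
\end{thm}

Two special cases were known.
\begin{enumerate}
\item Let $H=G$, so that $\log\rho(\cL_H)=\cP(\varphi,\sigma)$. For $L=\triv$, a mixing shift and a H\"older continuous potential, this is Jaerisch's theorem \cite[Theorem 1.1]{Jae15}. Other subgroups $L$ are treated in \cite{CDS18,Dou19} for finite alphabets and in \cite{JRS24} for countable ones.
\item Let $L=\triv$, and let $\Sigma$ and $\varphi$ describe a symmetric random walk. This gives Kesten's second theorem and its extensions in \cite{AGV14,Fra20}.
\end{enumerate}
We know of no earlier result of this kind for $H\ne G$ outside the self-adjoint setting. Theorem \ref{thm:main} cannot be obtained by applying (1) with the extension by $H\bs G$ as the base. Indeed, if $H$ is normal and $G/H$ is not amenable, then the lift of $\varphi$ to that extension is transient (\cite[Corollary 1.2]{Jae16}), so the Gibbs or equilibrium measure on which the earlier proofs rest does not exist.

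\begin{example}
Some assumption on $H$ is needed. Let $G$ be free of rank $5$, let $\Sigma$ be the full shift over the free generators and their inverses, and let $\varphi=0$. The non-amenable subgroup $H$ generated by two of the generators has growth rate $3=\sqrt9$. Hence the cogrowth formula (\cite{Gri80}) gives $\rho(\cL_H)=6=\rho(\cL_{\triv})$.

Also, $L\bs G$ cannot be replaced by $L\bs H$ in the criterion. As in \cite{MP03}, let $G$ be free on $g,h$, let $H$ be the normal closure of $h$, and let $L:=\langle g^ihg^{-i}:i\ge0\rangle$. Then $H$ does not act amenably on $L\bs H$. It does act amenably on $L\bs G$, where each of its finitely generated subgroups has a fixed point.
\end{example}

Without the b.i.p. property, $\cL_H$ may be unbounded, and we localise it. Fix a letter $a\in I$. For $F\subset I$, let $\1_F$ be the indicator function of $\{x:x_1\in F\}$, regarded also as a multiplication operator.

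\begin{defn}
For $H\le G$ we set
\[
\cR(\varphi,H):=\limsup_{n\to\infty}\frac1n\log\big\|\1_{\{a\}}\cL_H^n\1_{\{a\}}\big\|,
\]
and we denote by $\cP(\varphi,H)$ the Gurevi\v c pressure of the lift of $\varphi$ to the extension by $H\bs G$. The corresponding quantities \emph{at infinity} are
\[
\cR_\infty(\varphi,H):=\inf_{F,s}\cR(\varphi-s\1_F,H)\quad\text{and}\quad
\cP_\infty(\varphi,H):=\inf_{F,s}\cP(\varphi-s\1_F,H),
\]
where $F\subset I$ is finite and $s>0$.
\end{defn}

In the setting of Theorem \ref{thm:main} we have $\cR(\varphi,H)=\log\rho(\cL_H)$ and $\cR_\infty(\varphi,H)=-\infty$ (Lemma \ref{lem:bip}). That theorem is therefore a special case of the next one, in which $\Sigma$ is an arbitrary irreducible shift and the extension by $G$ need not be irreducible.

\begin{thm}\label{thm:general}
Let $\varphi$ have bounded distortion and let $\cP(\varphi,\sigma)<\infty$. Suppose that the $\Psi$-images of the loops at $a$ generate $G$ as a group, and let $N$ be a normal subgroup such that the extension by $N\bs G$ is irreducible. Let $L\le N$, and let $H$ be a repetitive or an invariant random subgroup containing $N$. Then $\cR(\varphi,L)\le\cR(\varphi,H)$, and equality holds if and only if
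\[
H\text{ acts amenably on }L\bs G\qquad\text{or}\qquad\cR_\infty(\varphi,L)=\cR(\varphi,H).
\]
\end{thm}

The inequality $\cP_\infty(\varphi,G)<\cP(\varphi,\sigma)$ is the pressure gap form of Sarig's strong positive recurrence (cf. \cite{Sar01,RS22}). Dougall (\cite[Theorem 1.1]{Dou21}) proved that, for a strongly positively recurrent locally H\"older potential, an irreducible extension by a non-amenable group lowers the Gurevi\v c pressure. The following corollary shows that this gap at infinity is exactly what is needed for Jaerisch's criterion to hold for all extensions.

\begin{cor}\label{cor:spr}
Let $\varphi$ have bounded distortion and let $\cP(\varphi,\sigma)<\infty$.
\begin{enumerate}
\item Suppose that $\cP_\infty(\varphi,G)<\cP(\varphi,\sigma)$ and that the $\Psi$-images of the loops at $a$ generate $G$. Then, for each $L\le G$, we have $\cR(\varphi,L)=\cP(\varphi,\sigma)$ if and only if $G$ acts amenably on $L\bs G$.
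\item Suppose that $\cP_\infty(\varphi,G)=\cP(\varphi,\sigma)$, a condition that depends only on $\Sigma$ and $\varphi$. Then for every finitely generated group $G$ there is $\Psi:I^*\to G$ such that the extension by $G$ is irreducible and $\cP(\varphi,\triv)=\cR(\varphi,\triv)=\cP(\varphi,\sigma)$.
\end{enumerate}
\end{cor}

We turn to the Gurevi\v c pressure. In the absence of symmetry it can drop even in an abelian extension (\cite[Example 1.2]{Jae15}), so the commutator subgroup enters. For $\chi\in\Hom(H,\R)$, let $\cP_\chi(\varphi,H)$ be the pressure twisted by $\chi$, as defined in \eqref{eq:pressure}.

\begin{thm}\label{thm:gurevich}
Let $\varphi$ have bounded distortion, let $\cP(\varphi,\sigma)<\infty$, and suppose that the extension by $G$ is irreducible.
\begin{enumerate}
\item For every amenable subgroup $H\le G$,
\[
\cP(\varphi,\triv)=\cP(\varphi,[H,H])=\min_{\chi\in\Hom(H,\R)}\cP_\chi(\varphi,H).
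\]
\item Let $H$ be a repetitive or an invariant random subgroup. Then $\cP(\varphi,\triv)=\cP(\varphi,[H,H])$ if and only if $H$ is amenable or $\cP_\infty(\varphi,\triv)=\cP(\varphi,[H,H])$. In the setting of Theorem \ref{thm:main}, the second alternative never occurs.
\end{enumerate}
\end{thm}

For $H=G$, the first equality in (1) is due to Dougall and Sharp for finite alphabets (\cite{DS21}) and for random walks (\cite{DS24}), to Gomez and Terhesiu for full branch Gibbs-Markov maps (\cite{GT25}), and to Sharp for countable shifts (\cite[Theorem 1.1]{Sha25}). The converse is proved in \cite{Sha25} for finitely generated $G$, under the b.i.p. property and an exponential moment condition on $\Psi$. Part (2) requires neither the moment condition nor finite generation, also when $H=G$.

For potentials that are asymptotically symmetric in the sense of \cite{Jae15} (see Definition \ref{def:potentials}), the criterion takes the same form as for the spectral radius.

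\begin{cor}\label{cor:symmetric}
In the setting of Theorem \ref{thm:main}, let $\varphi$ be asymptotically symmetric. Then $\cP(\varphi,L)=\cP(\varphi,H)$ if and only if $H$ acts amenably on $L\bs G$.
\end{cor}

This has a geometric consequence. We write $\delta(\cdot)$ for the exponent of convergence of the Poincar\'e series.

\begin{cor}\label{cor:schottky}
Let $\Gamma$ be a non-abelian free group acting convex cocompactly on a proper $\mathrm{CAT}(-1)$ space, for instance a Schottky group. Let $N_1\le N_2$ be non-trivial normal subgroups of $\Gamma$. Then $\delta(N_1)=\delta(N_2)$ if and only if $N_2/N_1$ is amenable.
\end{cor}

The case $N_2=\Gamma$ is known, for much more general groups $\Gamma$ (\cite{Bro85,Sta13,DS16,CDS18,CDST}). The general theorem of \cite{CDST} requires the larger group to be strongly positively recurrent, whereas here $N_2$ may be of convergence type.

The new step in the proofs is Lemma \ref{lem:key}. It shows that non-amenable loops in the fibres allow us to increase the potential on the upper extension without exceeding the growth of the lower one. It uses no invariant measure and no recurrence. Splitting off a part of the operator that is supported on $H$ is in the spirit of Kesten's argument, and averaging over $H$ along a fixed path is an idea from \cite{AGV14}. The role of growth at infinity is modelled on \cite{Bro85,CDST,Dou21}. Lemma \ref{lem:easy} is an instance of Fell's continuity of induction. Lemma \ref{lem:character} uses Roblin's method (\cite{Rob05}) of averaging the logarithm of a superharmonic function, as do \cite{DS24,Sha25}.

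\section{Preliminaries}

Let $I$ be finite or countably infinite. The Markov shift $\Sigma\subset I^\N$ consists of the sequences all of whose transitions are allowed by a given incidence matrix, and $\sigma$ is the left shift. We write $\Sigma^n$ for the set of admissible words of length $n$, and $\Sigma^*:=\bigcup_{n\ge1}\Sigma^n$. A word $\omega$ has length $|\omega|$ and determines the cylinder $[\omega]$. We write $|\omega|_F$ for the number of its letters that lie in $F\subset I$, counted with multiplicity. The shift is \emph{irreducible} if any two letters can be joined, in either order, by an admissible word. It has the \emph{b.i.p. property} if there is a finite $\Lambda\subset I$ such that each letter has an allowed predecessor and an allowed successor in $\Lambda$. We put $S_n\varphi:=\sum_{j<n}\varphi\circ\sigma^j$.

\begin{defn}\label{def:potentials}
The potential $\varphi$ has \emph{bounded distortion} if there is $C\ge1$ such that $S_n\varphi(x)-S_n\varphi(x')\le\log C$ for all $n$ and all $x,x'$ that agree in their first $n+1$ letters. It has the \emph{Bowen property} if such a bound holds whenever $x,x'$ agree in their first $n$ letters. Set
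\[
Z_n(g):=\sum_{\omega\in\Sigma^n:\,\Psi(\omega)=g}\e^{\sup S_n\varphi|_{[\omega]}}.
\]
We call $\varphi$ \emph{asymptotically symmetric} if there are $c_n>0$ and $k_n\in\N$ with $c_n^{1/n}\to1$ and $k_n/n\to0$ such that $Z_n(g)\le c_n\sum_{|k-n|\le k_n}Z_k(g^{-1})$ for all large $n$ and all $g\in G$.
\end{defn}

Potentials that are H\"older continuous in the sense of \cite{Jae15} have the Bowen property. Potentials with summable variations have bounded distortion, even if the first variation is infinite. From now on $\varphi$ has bounded distortion with constant $C$, and $\cP(\varphi,\sigma)<\infty$.

A \emph{path from $b$ to $c$} is a word $u$, possibly empty, such that $uc$ is admissible and begins with $b$. The terminal letter $c$ is part of the data of the path. Let $W_{bc}$ be the set of these paths. The elements of $W_{bb}$ are the \emph{loops at $b$}, and $W:=W_{aa}$. We set $\Psi(\emptyset):=\id$. For a normal subgroup $N$, the extension by $N\bs G$ is irreducible if and only if $\Psi(W_{bc})N=G$ for all $b,c\in I$.

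For $u\in W_{bc}$ and $t\in\R$ we define
\[
w(u):=\exp\inf S_{|u|}\varphi|_{[uc]},\qquad w_t(u):=\e^{-t|u|}w(u).
\]
By bounded distortion, these numbers are positive, and for $u\in W_{bc}$ and $v\in W_{cd}$ we have
\begin{equation}\label{eq:mult}
w_t(u)w_t(v)\le w_t(uv)\le Cw_t(u)w_t(v).
\end{equation}
Replacing $\varphi$ by $\varphi+s\1_F$ multiplies $w(u)$ by $\e^{s|u|_F}$. For $H\le G$ and $\chi\in\Hom(H,\R)$, let
\begin{equation}\label{eq:pressure}
\cP_\chi(\varphi,H):=\limsup_{n\to\infty}\frac1n\log\sum_{u\in W:\,|u|=n,\ \Psi(u)\in H}w(u)\e^{\chi(\Psi(u))}.
\end{equation}
For $\chi=0$ this is the Gurevi\v c pressure $\cP(\varphi,H)$ (\cite{Sar99}), computed at the state $(a,H)$. In particular $\cP(\varphi,G)=\cP(\varphi,\sigma)$. By \eqref{eq:mult}, the sums in \eqref{eq:pressure} are supermultiplicative in $n$. Hence the $n$-th sum is at most $\e^{n\cP_\chi(\varphi,H)}$.

For a path $u$ and a function $f$ on $H\bs G$, let $\pi_H(u)f(y):=f(y\Psi(u))$. This defines a unitary operator on $\ell^2(H\bs G)$, whose inner product we denote by $(\cdot,\cdot)$. Put
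\[
T_{n,H}:=\sum_{u\in W:\,|u|=n}w(u)\pi_H(u),\qquad
\cG_{t,H}:=\sum_{u\in W}w_t(u)\pi_H(u).
\]
Operators with non-negative kernels are allowed to act on functions with values in $[0,\infty]$, with $0\cdot\infty=0$. Inequalities between such operators are meant entrywise. For $x\in[a]$ we have
\[
\cL_H^n(\1_{\{a\}}f)(x,y)=\sum_{u\in W:\,|u|=n}\e^{S_n\varphi(ux)}f\big(ux,y\Psi(u)^{-1}\big).
\]
Testing on functions that do not depend on $x$, and bounding $|f(\cdot,y)|$ by its supremum, we can compare this with the adjoint of $T_{n,H}$. We obtain
\begin{equation}\label{eq:local}
\|T_{n,H}\|\le\big\|\1_{\{a\}}\cL_H^n\1_{\{a\}}\big\|\le C\|T_{n,H}\|.
\end{equation}

We treat $\cR$ and $\cP$ together, and let $\cQ$ stand for either of them. If $\cQ=\cR$, let $\cD_H$ be the set of non-negative unit vectors in $\ell^2(H\bs G)$. If $\cQ=\cP$, let $\cD_H$ consist of the indicator function of the coset $H$ alone. For a non-negative kernel $A$, put $\|A\|_\cQ:=\sup\{(Af_1,f_2):f_1,f_2\in\cD_H\}$. Thus $\|A\|_\cR$ is the operator norm. By \eqref{eq:pressure}, \eqref{eq:local} and positivity,
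\begin{equation}\label{eq:green}
\cQ(\varphi,H)=\limsup_{n\to\infty}\frac1n\log\|T_{n,H}\|_\cQ=\inf\{t\in\R:\|\cG_{t,H}\|_\cQ<\infty\}.
\end{equation}
In particular $\cP(\varphi,H)\le\cR(\varphi,H)\le\cP(\varphi,\sigma)$, with equalities for $H=G$.

The subgroups of $G$ form a compact subset of $\{0,1\}^G$. The map $H\mapsto\|\cG_{t,H}\|_\cQ$ is a supremum of locally constant functions, as one sees by using finitely many loops and test vectors pushed forward from finitely supported functions on $G$. Hence this map and $H\mapsto\cQ(\varphi,H)$ are Borel. The value $\cR(\varphi,H)$ depends only on the conjugacy class of $H$. If the extension by $G$ is irreducible, then the same is true of $\cP(\varphi,H)$: attach to each loop two fixed loops with images $g^{-1}$ and $g$.

Finally, we recall the following standard fact (\cite{Gre69}). A countable group $K$ acts amenably on a countable set $Y$ if and only if there are non-negative unit vectors $\xi_k\in\ell^2(Y)$ with $\|\xi_k(\cdot\,h)-\xi_k\|\to0$ for each $h\in K$. Consequently, $K$ acts amenably if and only if all its finitely generated subgroups do. For subgroups of $G$ acting on $L\bs G$, the property is invariant under conjugation. A subgroup acts amenably on $G$ if and only if it is an amenable group.

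\section{Proofs}

Up to and including the proof of Theorem \ref{thm:general}, we let $N$ and $L$ be as in that theorem, and $H$ denotes a subgroup containing $N$. Whenever $\cQ=\cP$, we assume in addition that the extension by $G$ is irreducible. Considering the powers of a single loop, with trivial image if $\cQ=\cP$, we see that $\cQ(\varphi,L)$ is finite.

Write $Y:=L\bs G$ and $Z:=H\bs G$, and let $p:Y\to Z$ be the projection. For $f:Y\to[0,\infty]$, define the function of norms along the fibres,
\[
f^\sharp(z):=\Big(\sum_{y\in p^{-1}(z)}f(y)^2\Big)^{1/2},\qquad z\in Z.
\]
Each $g\in G$ maps $p^{-1}(z)$ bijectively onto $p^{-1}(zg)$. Together with the Minkowski and Cauchy-Schwarz inequalities, this gives
\begin{equation}\label{eq:sharp}
(\pi_L(u)f)^\sharp=\pi_H(u)f^\sharp,\qquad
\Big(\sum_kf_k\Big)^\sharp\le\sum_kf_k^\sharp,\qquad
(f_1,f_2)\le(f_1^\sharp,f_2^\sharp).
\end{equation}
Moreover, $f\in\cD_L$ implies $f^\sharp\in\cD_H$.

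\begin{lem}\label{lem:easy}
We have $\cQ(\varphi,L)\le\cQ(\varphi,H)$. If $H$ acts amenably on $Y$, then $\cR(\varphi,L)=\cR(\varphi,H)$.
\end{lem}

\begin{proof}
By \eqref{eq:sharp} we have $\|T_{n,L}\|_\cQ\le\|T_{n,H}\|_\cQ$, which gives the inequality.

Now let $\xi_k\in\ell^2(Y)$ be almost $H$-invariant non-negative unit vectors. Choose $s:Z\to G$ with $z=Hs(z)$. For non-negative unit vectors $f_1,f_2\in\ell^2(Z)$, define unit vectors in $\ell^2(Y\times Z)$ by $f_{i,k}(y,z):=f_i(z)\xi_k(ys(z)^{-1})$. Let $\pi$ be the representation given by the diagonal action of $G$ on $Y\times Z$. For $g\in G$,
\[
(\pi(g)f_{1,k},f_{2,k})=\sum_{z\in Z}f_1(zg)f_2(z)\sum_{y\in Y}\xi_k\big(y\,s(z)gs(zg)^{-1}\big)\xi_k(y).
\]
Since $s(z)gs(zg)^{-1}\in H$, the inner sum tends to $1$ as $k\to\infty$. Fatou's lemma therefore yields
\[
\|T_{n,H}\|\le\Big\|\sum_{u\in W:\,|u|=n}w(u)\pi(\Psi(u))\Big\|.
\]
Each orbit in $Y\times Z$ contains a point $(L,z)$. Its stabiliser is $L$, because $L\le N$ and $N$ acts trivially on $Z$. So $Y\times Z$ is a disjoint union of copies of $Y$, and the right-hand side equals $\|T_{n,L}\|$.
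\end{proof}

The next lemma produces loops of a common length whose average contracts $\ell^2(Y)$ by enough to absorb the distortion constant.

\begin{lem}\label{lem:loops}
Let $K$ be a subgroup containing $N$ that does not act amenably on $Y$, and let $b\in I$. Then there are $\ell\in\N$ and a probability measure $\nu$, whose support $V$ is a finite set of loops at $b$ of length $\ell$, such that $\Psi(V)\subset K$ and
\begin{equation}\label{eq:contract}
\Big\|\sum_{v\in V}\nu(v)\pi_L(v)\Big\|\le\frac1{2C^2}.
\end{equation}
\end{lem}

\begin{proof}
The monoid $S:=\Psi(W)$ generates $G$ and maps onto $G/N$. We first show that $S\cap K$ generates $K$. Let $N_0$ be the group generated by $S\cap N$. For $s\in S$, choose $s'\in S$ with $ss'\in N$; then also $s's\in N$. For $h\in S\cap N$, both
\[
shs^{-1}=(shs')(ss')^{-1}\quad\text{and}\quad s^{-1}hs=(s's)^{-1}(s'hs)
\]
lie in $N_0$. Hence $N_0$ is normal in $G$. Since $s^{-1}\in s'N_0$, the image of $S$ in $G/N_0$ is a group, so $G=SN_0$. As $N_0\le K$, we get $K=(S\cap K)N_0$, and the claim follows.

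Next, there is a finite set $U\subset W$ containing the empty loop, with $\Psi(U)\subset K$, such that $M:=|U|^{-1}\sum_{u\in U}\pi_L(u)$ has norm less than one. Indeed, suppose that $\|M\|=1$ for each such $U$. Then there are non-negative unit vectors $\xi$ with $\|M\xi\|$ arbitrarily close to $1$. By uniform convexity, $\pi_L(u)\xi$ is then close to $\pi_L(\emptyset)\xi=\xi$ for all $u\in U$. By the claim, $K$ would act amenably on $Y$.

Let $D:=\max_{u\in U}|u|$, and concatenate $k$ independent uniformly chosen elements of $U$. Some value of the total length has probability at least $1/(kD+1)$. Let $\nu_0$ be the law of the concatenation conditioned on this length. Then
\[
\sum_u\nu_0(u)\pi_L(u)\le(kD+1)M^k,
\]
so the left-hand side has norm at most $1/(2C^2)$ if $k$ is large. Finally, choose non-empty paths $\alpha\in W_{ba}$ and $\beta\in W_{ab}$ with $\Psi(\alpha),\Psi(\beta)\in N$. Let $\nu$ be the image of $\nu_0$ under $u\mapsto\alpha u\beta$. This does not change the norm, since $\pi_L(\alpha)$ and $\pi_L(\beta)$ are unitary.
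\end{proof}

We come to the main estimate.

\begin{lem}\label{lem:key}
Let $\nu$ be a probability measure satisfying \eqref{eq:contract}, whose support $V$ is a finite set of loops at $b$ of length $\ell\ge1$. Let $B\subset Z$ be the set of points fixed by $\Psi(V)$. Let $r\in\Z/\ell\Z$ and $t\in\R$, put $\varepsilon:=\min_{v\in V}w_t(v)$, and let $0<\eta\le\varepsilon/(2C^2)$. For $z\in Z$ and $u\in W$, set
\[
n(z,u):=\#\big\{0\le j<|u|:\ j\equiv r\ (\mathrm{mod}\ \ell),\ u_{j+1}=b,\ z\Psi(u_1\cdots u_j)\in B\big\}.
\]
Then the operator on functions on $Y$ given by
\[
Af(y):=\sum_{u\in W}w_t(u)(1+\eta)^{n(p(y),u)}f(y\Psi(u))
\]
satisfies $\|A\|_\cQ\le\|\cG_{t,H}\|_\cQ$.
\end{lem}

\begin{proof}
To keep track of the current letter and time, we work on
\[
\widehat Z:=I\times\Z/\ell\Z\times Z\quad\text{and}\quad\widehat Y:=I\times\Z/\ell\Z\times Y.
\]
For $\zeta=(c,i,z)\in\widehat Z$ and $u\in W_{cd}$, put $\zeta u:=(d,i+|u|,z\Psi(u))$, and likewise on $\widehat Y$. Sums over $u$ below run over all paths starting at the letter of $\zeta$. Let $\widehat B:=\{b\}\times\{r\}\times B$. Note that $\zeta v=\zeta$ for $\zeta\in\widehat B$ and $v\in V$.

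Let $u_{|j}$ be the initial subpath of $u$ of length $j$, and define
\[
J=J(\zeta,u):=\{0\le j<|u|:\zeta u_{|j}\in\widehat B\}.
\]
For $j\in J$, put $\theta_j:=\varepsilon\nu(v)/w_t(v)$ if $u$ is a concatenation of paths $u_{|j}\,v\,u'$ with $v\in V$, and put $\theta_j:=0$ otherwise. Then $0\le\theta_j\le1$. Define
\[
m(\zeta,u):=\prod_{j\in J}(1-\theta_j),\qquad
Qf(\zeta):=\sum_uw_t(u)\,m(\zeta,u)\,f(\zeta u).
\]
For $\zeta\in\widehat Y$, we define $J$, $\theta_j$, $m$ and membership of $\widehat B$ through the image of $\zeta$ in $\widehat Z$. The same formula then defines an operator $Q$ over $\widehat Y$. By \eqref{eq:sharp}, we have $(Qf)^\sharp\le Qf^\sharp$. We shall use the identity
\begin{equation}\label{eq:marks}
1=\sum_{J_1\subset J}\ \prod_{j\in J_1}\theta_j\prod_{j\in J\setminus J_1}(1-\theta_j).
\end{equation}

\emph{A lower bound over $\widehat Z$.} All elements of $J$ are congruent modulo $\ell$, so the subpaths of length $\ell$ starting at different $j\in J$ do not overlap. Hence the pairs $(u,J_1)$ with $|J_1|=k$ and $\theta_j>0$ on $J_1$ correspond bijectively to the factorisations
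\begin{equation}\label{eq:factor}
u=u^0v^1u^1\cdots v^ku^k\quad\text{with}\quad\zeta u^0v^1\cdots v^{i-1}u^{i-1}\in\widehat B\quad(1\le i\le k),
\end{equation}
in which $v^i\in V$ and the $u^i$ are paths, possibly empty.

Each $j\in J\setminus J_1$ marks a letter of exactly one $u^i$. The path $u^i$ ends either where $u$ ends or at a time in $j+\ell\N$. So $\theta_j$ is the same whether it is computed in $u$ or in $u^i$. Writing $\zeta_i:=\zeta u^0v^1\cdots u^{i-1}v^i$ and $\zeta_0:=\zeta$, we therefore have
\begin{equation}\label{eq:split}
\prod_{j\in J\setminus J_1}(1-\theta_j)=\prod_{i=0}^km(\zeta_i,u^i),\qquad
\prod_{j\in J_1}\theta_j=\prod_{i=1}^k\frac{\varepsilon\nu(v^i)}{w_t(v^i)}.
\end{equation}
We insert \eqref{eq:marks} and \eqref{eq:split} into the sum over $u$ and use the first inequality in \eqref{eq:mult}. Each $v^i$ fixes the current point of $\widehat Z$, and $\nu$ has total mass one. Thus, for $f:\widehat Z\to[0,\infty]$,
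\begin{equation}\label{eq:lower}
\sum_uw_t(u)f(\zeta u)\ge\sum_{k\ge0}Q(\varepsilon\1_{\widehat B}Q)^kf(\zeta).
\end{equation}

\emph{An upper bound over $\widehat Y$.} For $f:\widehat Y\to[0,\infty]$, let
\[
\widehat Af(\zeta):=\sum_uw_t(u)(1+\eta)^{|J(\zeta,u)|}f(\zeta u).
\]
We insert \eqref{eq:marks} and the expansion $(1+\eta)^{|J|}=\sum_{J_0\subset J}\eta^{|J_0|}$. A triple $(u,J_0,J_1)$ with $\theta_j>0$ on $J_1$ gives a factorisation \eqref{eq:factor} with $k=|J_0|+|J_1|$, as follows. Each $j\in J_1$ contributes a factor $v^i\in V$ as before. Each $j\in J_0$ contributes a factor $v^i=\emptyset$ at time $j$. If $j\in J_0\cap J_1$, the empty factor comes first.

Different triples give different factorisations, and the first identity in \eqref{eq:split} holds for the same reason as before. By \eqref{eq:mult},
\[
w_t(u)\le C^{2k}\prod_{i=0}^kw_t(u^i)\prod_{i=1}^kw_t(v^i).
\]
So each empty $v^i$ receives the weight $C^2\eta$, and each $v^i\in V$ receives the weight $C^2\varepsilon\nu(v^i)$. It follows that
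\begin{equation}\label{eq:upper}
\widehat Af\le\sum_{k\ge0}Q(RQ)^kf,
\end{equation}
where $Rf$ vanishes outside $\widehat B$ and is given on $\widehat B$ by
\[
Rf(\zeta):=C^2\Big(\eta f(\zeta)+\varepsilon\sum_{v\in V}\nu(v)f(\zeta v)\Big).
\]

\emph{Comparison.} The fibre over a point of $B$ is invariant under $\Psi(V)$, so \eqref{eq:contract} applies to each such fibre separately. Hence
\[
(Rf)^\sharp\le C^2\Big(\eta+\frac{\varepsilon}{2C^2}\Big)\1_{\widehat B}f^\sharp\le\varepsilon\1_{\widehat B}f^\sharp.
\]
Combining this with $(Qf)^\sharp\le Qf^\sharp$, \eqref{eq:upper} and \eqref{eq:lower}, we obtain, for $\zeta\in\widehat Z$,
\[
(\widehat Af)^\sharp(\zeta)\le\sum_{k\ge0}Q(\varepsilon\1_{\widehat B}Q)^kf^\sharp(\zeta)\le\sum_uw_t(u)f^\sharp(\zeta u).
\]
Given $f:Y\to[0,\infty]$, apply this to the function that equals $f(y)$ at $(a,i,y)$ and vanishes at all other letters, and evaluate at $\zeta=(a,0,z)$. This gives $(Af)^\sharp\le\cG_{t,H}f^\sharp$. The lemma follows from the last inequality in \eqref{eq:sharp}.
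\end{proof}

The gain in Lemma \ref{lem:key} depends on the position in $H\bs G$. We remove this dependence by averaging over $H$.

\begin{prop}\label{prop:average}
Let $K_1,\dots,K_m$ be finitely generated subgroups of $G$, none of which acts amenably on $Y$. Let $q>0$, and let $F\subset I$ be finite and non-empty. Then there is $\kappa>0$ with the following property. If $\PP$ is a Borel probability measure on the subgroups containing $N$ such that
\begin{equation}\label{eq:frequency}
\PP\big(\{H:g^{-1}Hg\text{ contains some }K_i\}\big)\ge q\quad\text{for all }g\in G,
\end{equation}
then $\cQ(\varphi+\kappa\1_F,L)\le\esssup_H\cQ(\varphi,H)$.
\end{prop}

\begin{proof}
For $1\le i\le m$ and $b\in F$, Lemma \ref{lem:loops} applied to $K_iN$ provides $\nu_{i,b}$, $V_{i,b}$ and $\ell_{i,b}$. Let $\Theta$ be the finite set of triples $(i,b,r)$ with $r\in\Z/\ell_{i,b}\Z$. Put $t_0:=\cP(\varphi,\sigma)+1$ and
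\[
\eta:=\frac1{2C^2}\min_{i,b}\min_{v\in V_{i,b}}w_{t_0}(v),\qquad
\kappa:=\frac{q\log(1+\eta)}{2|\Theta|}.
\]
Let $\esssup_H\cQ(\varphi,H)<t\le t_0$. By \eqref{eq:green}, there is $M<\infty$ such that $\Omega:=\{H:\|\cG_{t,H}\|_\cQ\le M\}$ has probability greater than $1-q/2$. Since $w_t\ge w_{t_0}$, Lemma \ref{lem:key} applies to each $H\in\Omega$ and each $\tau\in\Theta$. Denote the resulting counting function by $n_{H,\tau}$. For all $f_1,f_2\in\cD_L$ we then have
\begin{equation}\label{eq:eachH}
\sum_{Lg\in Y}\sum_{u\in W}w_t(u)(1+\eta)^{n_{H,\tau}(Hg,u)}f_1(Lg\Psi(u))f_2(Lg)\le M.
\end{equation}

Now choose $H$ according to $\PP(\,\cdot\mid\Omega)$ and, independently, $\tau$ uniformly in $\Theta$. Fix $g$ and $u$, and let $j$ satisfy $u_{j+1}=b\in F$. Put $g_j:=g\Psi(u_1\cdots u_j)$. By \eqref{eq:frequency}, with probability at least $q/2$ the stabiliser $g_j^{-1}Hg_j$ of $Hg_j$ contains some $K_i$. In that case it contains $K_iN\supset\Psi(V_{i,b})$, so $j$ is counted by $n_{H,\tau}(Hg,u)$ for $\tau=(i,b,j\bmod\ell_{i,b})$. Therefore
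\[
\mathbb E\,n_{H,\tau}(Hg,u)\ge\frac{q|u|_F}{2|\Theta|},
\]
and Jensen's inequality gives $\mathbb E\,(1+\eta)^{n_{H,\tau}(Hg,u)}\ge\e^{\kappa|u|_F}$. Taking expectations in \eqref{eq:eachH}, we obtain
\[
\Big\|\sum_{u\in W}w_t(u)\e^{\kappa|u|_F}\pi_L(u)\Big\|_\cQ\le M.
\]
By \eqref{eq:green}, this implies $\cQ(\varphi+\kappa\1_F,L)\le t$. Letting $t$ decrease to the essential supremum finishes the proof.
\end{proof}

\begin{prop}\label{prop:gap}
Suppose that $\cQ_\infty(\varphi,L)<\cQ(\varphi,L)$. Let $H$ be a repetitive or an invariant random subgroup containing $N$. If $\cQ(\varphi,H)=\cQ(\varphi,L)$, then $H$ acts amenably on $Y$.
\end{prop}

\begin{proof}
Choose a finite $F\subset I$ and $s>0$ with $\cQ(\varphi-s\1_F,L)<\cQ(\varphi,L)$. For $\kappa>0$, H\"older's inequality applied to the sums $(T_{n,L}f_1,f_2)$ shows that
\[
\cQ(\varphi,L)\le\frac{s}{s+\kappa}\,\cQ(\varphi+\kappa\1_F,L)+\frac{\kappa}{s+\kappa}\,\cQ(\varphi-s\1_F,L).
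\]
Hence $\cQ(\varphi+\kappa\1_F,L)>\cQ(\varphi,L)$ for every $\kappa>0$. By Proposition \ref{prop:average}, each measure $\PP$ as in that proposition satisfies
\begin{equation}\label{eq:strict}
\esssup_H\cQ(\varphi,H)>\cQ(\varphi,L).
\end{equation}

Suppose that $H$ is repetitive and does not act amenably on $Y$. Then some finitely generated $K\le H$ does not act amenably either. There are finitely many conjugates $K_1,\dots,K_m$ of $K$ such that every conjugate of $H$ contains one of them. So the point mass at $H$ satisfies \eqref{eq:frequency} with $q=1$, and \eqref{eq:strict} gives $\cQ(\varphi,H)>\cQ(\varphi,L)$.

Now let $H$ be an invariant random subgroup. Consider the event that $\cQ(\varphi,H)=\cQ(\varphi,L)$ and $H$ does not act amenably on $Y$. It is Borel and conjugation invariant. Suppose that it has positive probability, and let $\PP$ be the law of $H$ conditioned on it. Since $G$ has only countably many finitely generated subgroups, there is one, $K_1$, that does not act amenably on $Y$ and satisfies $q:=\PP(K_1\le H)>0$. By the invariance of $\PP$, condition \eqref{eq:frequency} holds with $m=1$. This contradicts \eqref{eq:strict}.
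\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:easy}, we have $\cR_\infty(\varphi,L)\le\cR(\varphi,L)\le\cR(\varphi,H)$, and either of the two alternatives implies $\cR(\varphi,L)=\cR(\varphi,H)$. Conversely, suppose that this equality holds and that the second alternative fails. Then $\cR_\infty(\varphi,L)<\cR(\varphi,L)$, which is a condition not involving $H$. Proposition \ref{prop:gap} shows that $H$ acts amenably on $L\bs G$.
\end{proof}

\begin{lem}\label{lem:bip}
Let $\Sigma$, $\Psi$ and $\varphi$ be as in Theorem \ref{thm:main}, and let $H\le G$ be arbitrary. Then $\cL_H$ is bounded, $\log\rho(\cL_H)=\cR(\varphi,H)$ and $\cR_\infty(\varphi,H)=\cP_\infty(\varphi,H)=-\infty$. Moreover, for $\chi\in\Hom(H,\R)$,
\begin{equation}\label{eq:allwords}
\cP_\chi(\varphi,H)=\limsup_{n\to\infty}\frac1n\log\sum_{h\in H}Z_n(h)\e^{\chi(h)}.
\end{equation}
\end{lem}

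\begin{proof}
Let $\Lambda$ be the finite set given by the b.i.p. property. For each $b\in\Lambda$, choose an admissible word $\alpha_b$ beginning with $a$ and ending with $b$, and a non-empty path $\beta_b\in W_{ba}$. Since the extension by $G$ is irreducible, we may require $\Psi(\alpha_b)=\Psi(\beta_b)=\id$. For each $\omega\in\Sigma^n$ there are $b,c\in\Lambda$ with $\alpha_b\omega\beta_c\in W$. By the Bowen property, $\e^{\sup S_n\varphi|_{[\omega]}}$ is at most a constant multiple of $w(\alpha_b\omega\beta_c)$. Writing
\[
Z_n^a(g):=\sum_{u\in W:\,|u|=n,\ \Psi(u)=g}w(u),
\]
we thus find constants $C_1$ and $D$ such that, for all $n\ge1$ and $g\in G$,
\begin{equation}\label{eq:bip}
Z_n^a(g)\le Z_n(g)\le C_1\sum_{k=n}^{n+D}Z_k^a(g).
\end{equation}
This proves \eqref{eq:allwords}. We also have
\[
\sup_x|\cL_H^nf(x,y)|\le\sum_{g\in G}Z_n(g)\sup_x|f(x,yg^{-1})|.
\]
Together with \eqref{eq:local} and \eqref{eq:bip}, this gives
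\[
\|T_{n,H}\|\le\|\cL_H^n\|\le C_1\sum_{k=n}^{n+D}\|T_{k,H}\|<\infty.
\]
Hence $\log\rho(\cL_H)=\cR(\varphi,H)$ by Gelfand's formula. These bounds remain valid if, as in \cite{Sta13,Jae15}, the norm $|\cdot|_\infty$ is defined using essential suprema with respect to the Gibbs measure. So the spectral radius is the same for both conventions.

Finally, summing \eqref{eq:bip} over $g$ for $n=1$ shows that the numbers $d_i:=\e^{\sup\varphi|_{[i]}}$, $i\in I$, are summable. Therefore
\[
\cQ(\varphi-s\1_F,H)\le\cP(\varphi-s\1_F,\sigma)\le\log\Big(\e^{-s}\sum_{i\in F}d_i+\sum_{i\notin F}d_i\Big),
\]
and the infimum of the right-hand side over $F$ and $s$ is $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since the extension by $G$ is irreducible, the hypotheses of Theorem \ref{thm:general} hold with $N$ the normal closure of $L$. By Lemma \ref{lem:bip}, the quantities compared there are $\log\rho(\cL_L)$ and $\log\rho(\cL_H)$, and the second alternative does not occur.
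\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spr}]
For (1), apply Theorem \ref{thm:general} with $N=H=G$. The second alternative is excluded, since $\cR_\infty(\varphi,L)\le\cP_\infty(\varphi,G)<\cP(\varphi,\sigma)=\cR(\varphi,G)$.

For (2), note that $I$ is infinite, since otherwise the choice $F=I$ would give $\cP_\infty(\varphi,G)=-\infty$. Let $g_1,\dots,g_k$ generate $G$ as a semigroup. We choose letters $b_j$ and loops $u^j\in W$ inductively. Let $b_j\ne a$ be a letter that occurs in none of $u^1,\dots,u^{j-1}$. Let $u^j$ be a shortest path from $a$ to $b_j$ followed by a shortest path from $b_j$ to $a$. Then $b_j$ occurs exactly once in $u^j$. Put $F:=\{b_1,\dots,b_k\}$ and $\Psi(i):=\id$ for $i\notin F$. Define $\Psi(b_1),\dots,\Psi(b_k)$ in turn so that $\Psi(u^j)=g_j$. Then $\Psi(W)=G$, so the extension by $G$ is irreducible.

For $b\in F$, choose $v_b\in W$ with $\Psi(v_b)=\Psi(b)^{-1}$. If the letters of $u\in W$ that lie in $F$ are $c_1,\dots,c_r$, in this order, put $\tilde u:=uv_{c_r}\cdots v_{c_1}$. Then $\Psi(\tilde u)=\id$. The map $u\mapsto\tilde u$ is injective, because two loops with the same image are prefixes of one word, and a proper prefix has a shorter image.

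Let $t>\cP(\varphi,\triv)$, and choose $s>0$ with $\e^{-s}\le w_t(v_b)$ for all $b\in F$. By \eqref{eq:mult},
\[
\sum_{u\in W}\e^{-s|u|_F}w_t(u)\le\sum_{u\in W}w_t(\tilde u)\le\sum_{u\in W:\,\Psi(u)=\id}w_t(u)<\infty.
\]
Hence $\cP(\varphi,\sigma)=\cP_\infty(\varphi,G)\le\cP(\varphi-s\1_F,\sigma)\le t$. It follows that
\[
\cP(\varphi,\sigma)\le\cP(\varphi,\triv)\le\cR(\varphi,\triv)\le\cP(\varphi,\sigma).\qedhere
\]
\end{proof}

It remains to deal with amenable actions for the Gurevi\v c pressure.

\begin{lem}\label{lem:character}
Suppose that the extension by $G$ is irreducible. Let $L$ and $H$ be arbitrary subgroups of $G$ such that $H$ acts amenably on $L\bs G$. Then there is $\chi\in\Hom(H,\R)$ with $\cP_\chi(\varphi,H)\le\cP(\varphi,L)$.
\end{lem}

\begin{proof}
Let $t>t'>\cP(\varphi,L)$. For $y\in L\bs G$ and $g\in G$, put
\[
f(y):=\sum_{u\in W:\,y\Psi(u)=L}w_{t'}(u),\qquad
\mu(g):=\sum_{u\in W:\,\Psi(u)=g}w_t(u).
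\]
Since $\Psi(W)=G$, both are positive. We have $f(L)<\infty$, and \eqref{eq:mult} gives $w_{t'}(u)f(L\Psi(u))\le f(L)$ for $u\in W$. So $f$ is finite everywhere. A loop has at most one initial subpath of each length. Hence \eqref{eq:mult} also yields
\begin{equation}\label{eq:super}
\sum_{g\in G}\mu(g)f(yg)\le\sum_{u,u'\in W:\,y\Psi(uu')=L}\e^{-(t-t')|u|}w_{t'}(uu')\le Mf(y),
\end{equation}
where $M:=\sum_{j\ge0}\e^{-(t-t')j}$.

Let $c_g(y):=\log f(yg)-\log f(y)$. By \eqref{eq:super}, each $c_g$ is bounded above. Since $c_g(y)=-c_{g^{-1}}(yg)$, it is bounded. Let $\mathfrak m$ be an $H$-invariant mean on $L\bs G$, and define $\chi_t(h):=\mathfrak m(c_h)$ for $h\in H$. The identity $c_{hh'}(y)=c_h(y)+c_{h'}(yh)$ shows that $\chi_t\in\Hom(H,\R)$. For each finite $E\subset H$, Jensen's inequality and \eqref{eq:super} give
\[
\sum_{h\in E}\mu(h)\e^{\chi_t(h)}\le\mathfrak m\Big(\sum_{h\in E}\mu(h)\e^{c_h}\Big)\le M.
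\]
Thus $\cP_{\chi_t}(\varphi,H)\le t$. By supermultiplicativity, for every $n$,
\begin{equation}\label{eq:chin}
\sum_{u\in W:\,|u|=n,\ \Psi(u)\in H}w(u)\e^{\chi_t(\Psi(u))}\le\e^{nt}.
\end{equation}
Every $h\in H$ is the image of a loop. So \eqref{eq:chin} bounds $\chi_t(h)$ and $\chi_t(h^{-1})=-\chi_t(h)$ from above as $t\downarrow\cP(\varphi,L)$. Along some sequence of such $t$, the $\chi_t$ therefore converge pointwise to a homomorphism $\chi$. Fatou's lemma in \eqref{eq:chin} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gurevich}]
Each $\chi\in\Hom(H,\R)$ vanishes on $[H,H]$. Hence
\[
\cP_\infty(\varphi,\triv)\le\cP(\varphi,\triv)\le\cP(\varphi,[H,H])\le\cP_\chi(\varphi,H).
\]
Assertion (1) now follows from Lemma \ref{lem:character} with $L=\triv$. This also shows that each alternative in (2) implies equality.

For the converse, note that $H\mapsto[H,H]$ is Borel and commutes with conjugation. So $[H,H]$ is an invariant random subgroup if $H$ is one. Similarly, $[H,H]$ is repetitive if $H$ is, because each finite subset of $[H,H]$ lies in $[K,K]$ for some finitely generated $K\le H$. Suppose that $\cP(\varphi,\triv)=\cP(\varphi,[H,H])$ and that the second alternative fails. Then $\cP_\infty(\varphi,\triv)<\cP(\varphi,\triv)$. Proposition \ref{prop:gap}, applied to $[H,H]$ with $\cQ=\cP$ and $L=N=\triv$, shows that $[H,H]$ is amenable. Hence so is $H$. The last assertion follows from Lemma \ref{lem:bip}.
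\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symmetric}]
If the two pressures agree, then $H$ acts amenably on $L\bs G$ by Lemma \ref{lem:bip} and Proposition \ref{prop:gap}. Conversely, suppose that $H$ acts amenably, and let $\chi$ be given by Lemma \ref{lem:character}. Asymptotic symmetry and \eqref{eq:allwords} imply $\cP_{-\chi}(\varphi,H)\le\cP_\chi(\varphi,H)$. Since $\e^\chi+\e^{-\chi}\ge2$, we conclude that
\[
\cP(\varphi,H)\le\max\{\cP_\chi(\varphi,H),\cP_{-\chi}(\varphi,H)\}\le\cP(\varphi,L)\le\cP(\varphi,H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schottky}]
Let $I$ consist of a free basis of $\Gamma$ and its inverses, so that $I$ is finite and $|I|\ge4$. Let $\Sigma$ be the shift of infinite reduced words, and let $\Psi:I^*\to G:=\Gamma/N_1$ be the natural map.

We check that the extension by $G$ is irreducible. Fix a non-trivial reduced word $\omega\in N_1$. Given $i,j\in I$, choose $c\in I\setminus\{i^{-1},j\}$, and then $c'\in I$ different from $c^{-1}$, from $\omega_1^{-1}$ and from the last letter of $\omega$. Then the word $i\,(cc'\omega c'^{-1}c^{-1})\,j$ is reduced, and the word in brackets lies in $N_1$. Inserting such words makes any sequence of letters admissible without changing its image in $G$. This gives irreducibility.

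Let $d$ be the metric of the $\mathrm{CAT}(-1)$ space, and let $o$ be a base point. By convex cocompactness, $\gamma\mapsto\gamma o$ is a quasi-isometric embedding. So $x_1\cdots x_no$ converges to a boundary point for each $x\in\Sigma$, and the Busemann cocycle
\[
\tau(x):=\lim_{n\to\infty}\big(d(o,x_1\cdots x_no)-d(x_1o,x_1\cdots x_no)\big)
\]
is well defined. The sum $S_k\tau(x)$ telescopes to the same limit with $x_1o$ replaced by $x_1\cdots x_ko$. By the stability of quasi-geodesics (\cite[Theorem III.H.1.7]{BH99}), the difference $S_k\tau(x)-d(o,x_1\cdots x_ko)$ is bounded uniformly in $k$ and $x$. Hence $-s\tau$ has the Bowen property for each $s\in\R$. It is asymptotically symmetric, since inversion in $\Gamma$ preserves both word length and $d(o,\gamma o)$. By \eqref{eq:allwords}, for $i=1,2$,
\[
\cP(-s\tau,N_i/N_1)=\limsup_{n\to\infty}\frac1n\log\sum_{\gamma\in N_i:\,|\gamma|=n}\e^{-sd(o,\gamma o)}.
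\]
As $d(o,\gamma o)$ is comparable to $|\gamma|$ for long words, this function of $s$ is continuous and strictly decreasing, and its zero is $\delta(N_i)$. The assertion follows from Corollary \ref{cor:symmetric} with $\varphi=-\delta(N_1)\tau$, $L=\triv$ and $H=N_2/N_1$.
\end{proof}

\end{document}
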